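\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Asymptotic Fisher Inequality\\
for Linear Hypergraphs with an Excluded Hypertree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(T\) be an \(r\)-uniform hypertree, and let \(\pi_r(T)\) be the
supremum of \(|E(H)|/|V(H)|\) over all \(T\)-free linear \(r\)-uniform
hypergraphs \(H\).  The inequality
\[
 \pi_r(T)\le 1+o(1)\qquad(r\to\infty)
\]
holds for all hypertrees with a bounded number of edges.  Unless \(T\) is
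a star, projective planes show that the constant \(1\) is best possible.

For the linear path with \(k\) edges the second term is determined as
well: there are absolute constants \(k_0\) and \(c>0\) such that
\[
 \pi_r(P_k^r)=1+r^{-\Theta(1/k)}\qquad(k_0\le k\le c\log r).
\]
In particular, \(\pi_r(P_k^r)\le1+o(1)\) exactly when \(k=o(\log r)\).
The upper bound applies to every hypertree of maximum degree two, and so
to every excluded induced forest in the line graph.  It gives
asymptotically the coefficient conjectured by Adak and Verma for the
crown.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a linear \(r\)-uniform hypergraph \(H\) in which every two edges meet,
Fisher's inequality gives \(|E(H)|\le|V(H)|\), and projective planes of
order \(r-1\) attain equality.  Almost the same bound follows from a much
weaker hypothesis.  If \(H\) contains no linear path with four edges, so
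that its line graph is a cograph, then
\[
 |E(H)|\le\Bigl(1+\frac1r\Bigr)|V(H)|,
\]
with equality for affine planes.  This was proved by Ramani
\cite{RamaniPath} and by Adak and Verma \cite{AdakVerma}, and the
near-equality structure of the underlying rank inequality is described
in \cite{RamaniDefect}.  Those proofs use the join decomposition of a
cograph, which is unavailable for longer paths.

A \emph{hypertree} is obtained from one edge by repeatedly adding an edge
that meets the union of the previous edges in exactly one vertex.  For an
\(r\)-uniform hypertree \(T\), put
\[
 \pi_r(T)=\sup\frac{|E(H)|}{|V(H)|},
\]
where \(H\) ranges over \(T\)-free linear \(r\)-uniform hypergraphs.  By
taking disjoint unions, the linear Tur\'an number of \(T\) is
\((\pi_r(T)+o(1))n\) as \(n\to\infty\).  Gy\'arf\'as, Ruszink\'o, and
S\'ark\"ozy \cite{GRS} began the study of these numbers for \(r=3\).  For
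the path \(P_k^r\) with \(k\) edges, Zhou and Yuan \cite{ZhouYuan} proved
\(\pi_r(P_k^r)\le(2r-3)k/2\).  For the \emph{crown}, which consists of
three disjoint edges and a fourth edge meeting each of them, Adak and
Verma \cite{AdakVerma} proved the bound \(2-1/r\) and conjectured
\(r/(r-1)\).  Crowns with more petals are treated in
\cite{Adak,RamaniCrown}.

The main result is that the coefficient in Fisher's inequality is
asymptotically valid for every hypertree.  For each \(k\) and \(\eps>0\),
and all sufficiently large \(r\),
\[
 \pi_r(T)\le1+\eps
\]
for every \(r\)-uniform hypertree \(T\) with \(k\) edges
(Theorem~\ref{thm:main}).  If \(T\) has maximum degree at most two, as
paths and crowns do, the same theorem gives
\[
 \pi_r(T)\le1+r^{-c_1/k}\qquad(k\le c_1\log r)
\]
with an absolute constant \(c_1>0\).  For all paths longer than an
absolute constant, both the exponent and the logarithmic range are best
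possible up to the value of \(c_1\) (Theorem~\ref{thm:lower}).

The proof replaces the join decomposition by an approximate one.
Positivity of the incidence Gram matrix groups almost all edges into
clusters with nearly constant averaged incidence vectors.  If \(T\) is
absent, a typical edge interacts substantially with only \(O(k)\) later
clusters.  The vertices then fall into large classes of nearly equal
type, and a count of vertex pairs in each class gives the inequality.

The embedding step builds on work about induced trees in graphs without
large, nearly complete bipartite subgraphs.  The method of growing a wide
tree and pruning it comes from Scott, Seymour, and Spirkl \cite{SSS}; see
Fox, Nenadov, and Pham \cite{FNP} and Nguyen and Oum \cite{NguyenOum} for
the nearly complete setting.  The line graphs considered here may contain
very large cliques, and the loss must be singly exponential in \(k\), so
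the required version is proved directly.  The lower bound uses random
subsystems of finite planes, a familiar device in Ramsey theory
\cite{DRR}, together with Lewko's incidence theorem \cite{Lewko}.

\section{Light points and incidence vectors}\label{sec:light}

Throughout Sections~\ref{sec:light}--\ref{sec:fisher}, \(T\) is an
\(r\)-uniform hypertree with \(k\ge2\) edges and \(0<\eps\le1/2\).  Put
\[
 \rho=\frac{\eps}{100},\qquad \delta=\Bigl(\frac\rho6\Bigr)^2,\qquad
 \sigma=\delta^k,\qquad s=\frac{8k}{\eps}.
\]
Then \(\sigma\ge\eps^{21k}\), and each of \(k\), \(s\), \(1/\rho\), and
\(1/\delta\) is at most \(1/\sigma\).

Two cases are treated together.  In the \emph{quantitative case}, \(T\)
has maximum degree at most two, and \(a\ll b\) means that \(a\le b^{c_0}\)
for a sufficiently large absolute constant \(c_0\).  In the \emph{general
case}, \(T\) is arbitrary, and \(a\ll b\) means that \(a\) is sufficiently
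small in terms of \(b\), \(k\), and \(\eps\).  Always \(1/r\ll\sigma\).
Logarithms are natural, and inessential floors and ceilings are omitted.

Vertices and edges of the host hypergraph are called \emph{points} and
\emph{lines}.  A point is \emph{heavy} if it lies on more than \(2kr\)
lines, and \emph{light} otherwise.

\begin{lemma}[Few heavy points]\label{lem:heavy}
If a \(T\)-free linear \(r\)-uniform hypergraph has \(n\) points and at
least \((1+\eps)n\) lines, then at least \((1+\eps/2)n\) of its lines
contain at most \(s\) heavy points.
\end{lemma}

\begin{proof}
Start with all heavy points and all \(m\) lines.  Repeatedly discard a
point lying on at most \(kr\) remaining lines, or a line containing fewer
than \(k\) remaining points.  If anything survives, \(T\) embeds one edge
at a time, with its vertices of degree at least two placed at surviving
points.  Indeed, there are fewer than \(k\) such vertices, and each point
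already used blocks at most one line through the current point.

Thus everything is discarded.  The number \(I\) of incidences at heavy
points therefore satisfies \(I\le I/2+km\), so \(I\le2km\).  At most
\(\eps m/4\) lines contain more than \(s\) heavy points, and
\((1-\eps/4)(1+\eps)\ge1+\eps/2\).
\end{proof}

Suppose from now on that a hypergraph as in Lemma~\ref{lem:heavy} exists.
Let \(H\) consist of its \(n\) points and its
\begin{equation}\label{eq:excess}
 m\ge(1+\eps/2)n
\end{equation}
lines with at most \(s\) heavy points.  The words heavy and light keep
their original meaning.  A contradiction will be reached in
Section~\ref{sec:fisher}.

Let \(G\) be the graph on the lines of \(H\) in which two distinct lines
are adjacent if they share a light point, and write \(N(v)\) for a
neighborhood in \(G\).  Every degree in \(G\) is at most \(2kr^2\).  By
linearity, a heavy point lies on at most one line through a given light
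point.  Consequently, for any lines \(y,v\),
\begin{equation}\label{eq:heavy}
 \text{at most \(sr\) lines of \(N(v)\) meet \(y\) in a heavy point.}
\end{equation}

For a nonempty set \(Y\) of lines and a light point \(p\), let \(d_Y(p)\)
count the lines of \(Y\) through \(p\).  The \emph{averaged incidence
vector} \(b_Y\), indexed by the light points, has entries
\(b_Y(p)=d_Y(p)/|Y|\).  Let \(d(Y,Y')\) be the proportion of pairs in
\(Y\times Y'\) that are adjacent in \(G\).  Two distinct lines contribute
\(0\) or \(1\) to the incidence Gram matrix, and a diagonal entry is at
most \(r\).  Hence, if \(|Y|,|Y'|\ge r/\delta\), then
\begin{equation}\label{eq:gram}
 d(Y,Y')\le\ip{b_Y}{b_{Y'}}\le d(Y,Y')+\delta,
 \qquad \|b_Y\|^2\le1+\delta.
\end{equation}

\begin{lemma}[Overlapping neighborhoods]\label{lem:overlap}
Let \(1/r\ll\gamma\ll\alpha\le\sigma\).  Let \(G'\) be a subgraph of \(G\)
on a nonempty set \(V\) of lines, with at least \(\alpha r^2|V|\) edges.
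Then there is \(y\in V\) for which more than \(\gamma r^2\) lines
\(v\in V\) satisfy
\[
 |N_{G'}(v)\cap N(y)|\ge\gamma r^2.
\]
\end{lemma}

\begin{proof}
Suppose not.  Let \(Q\) be the graph on \(V\) that joins two distinct
lines if the displayed inequality holds for them in either order.  Then
\(e(Q)\le\gamma r^2|V|\).  Let \(f(v)\) count the edges of \(Q\) whose two
lines meet in a light point of \(v\).  An edge of \(Q\) is counted for at
most \(2kr\) lines \(v\), so \(\sum_vf(v)\le2k\gamma r^3|V|\).

Delete the lines with \(d_Q(v)>\sqrt\gamma\,r^2\) or
\(f(v)>\sqrt\gamma\,r^3\).  There are at most \((2k+2)\sqrt\gamma\,|V|\)
of them, so at least \(\alpha r^2|V|/2\) edges of \(G'\) remain.  These
contain a subgraph \(G''\) of minimum degree at least \(\alpha r^2/2\).

We embed \(T\) using an independent set of \(Q\) inside \(V(G'')\).  The
first edge is placed arbitrarily.  Each later step adds all remaining
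edges through one new vertex of an edge that is already embedded, say as
the line \(v\).  From \(N_{G''}(v)\) discard the lines that meet an
embedded line other than \(v\), and the \(Q\)-neighbors of all embedded
lines.  By independence and \eqref{eq:heavy}, at most
\(k(\gamma r^2+sr+1+\sqrt\gamma\,r^2)\le\alpha r^2/4\) lines are
discarded.

Group the other lines according to their intersection with \(v\).  If no
group contained \(k\) lines independent in \(Q\), then Tur\'an's theorem
and convexity would give
\[
 f(v)\ge\frac{(\alpha r^2/4)^2}{2kr}-kr^2>\sqrt\gamma\,r^3.
\]
Thus some group supplies the required lines.  Their common point lies on
no embedded line except \(v\), so the embedding extends.  This produces a
copy of \(T\), a contradiction.
\end{proof}

\section{Separated classes and short lists}\label{sec:lists}

A line \emph{dominates} a set \(C\) of lines if it is adjacent in \(G\) to
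at least \((1-\delta)|C|\) of them.  Disjoint sets \(V_1,V_2,\ldots\) of
lines are \emph{\(t\)-separated} if, whenever \(i\ne j\), every
\(C\subseteq V_j\) with \(|C|\ge t\) is dominated by fewer than \(t\)
lines of \(V_i\).  The index \(j\) is the \emph{color} of the lines in
\(V_j\).

\begin{lemma}[Short lists]\label{lem:lists}
Let \(1/r\ll\gamma\ll\beta\le\sigma\).  Let \(V_1,V_2,\ldots\) be
\(\gamma r^2\)-separated sets, each of size at most \(3kr^2\), with union
\(V\).  Let \(R\) be a graph on the colors with maximum degree at most
\(1/\beta\), and let \(G'\) consist of the edges of \(G\) between classes
adjacent in \(R\).

Then each \(v\in V\) can be given an integer level \(\ell(v)\) and a list
\(\cL(v)\) of at most \(4k\) colors with the following property.  For all
but at most \(\beta r^2|V|\) ordered pairs \((v,u)\) such that
\(vu\in E(G')\) and \(\ell(v)\le\ell(u)\), the color of \(u\) belongs to
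\(\cL(v)\).
\end{lemma}

The two cases are proved separately.

\subsection{The quantitative case}

Add empty classes so that there are at least \(4k\) colors.  Put
\[
 t=\gamma r^2,\qquad D=\delta^{-3k}t,\qquad D_a=(\delta/2)^aD,\qquad
 \theta_0=2^{-k-2}.
\]
Since \(\delta<10^{-5}\),
\begin{equation}\label{eq:D}
 D_{2k}\ge t,\qquad k(5/\delta)^kt\le\theta_0D_k.
\end{equation}

For \(v\in V\), a multiset \(I\) of lines, and \(h\ge0\) with
\(|I|+h\le2k\), we define a cost \(\varphi_h(v,I)\in[0,1]\).  It measures
the difficulty of growing \(h\) generations of a tree from \(v\) while
avoiding \(I\).  Put \(\varphi_0=0\).  For \(h\ge1\) and a color \(j\),
let \(\varphi_h(v,I;j)\) be the least \(\theta\in[0,1]\) for which at
least \(D_{|I|}\) lines \(u\in N_{G'}(v)\cap V_j\) are disjoint from every
line of \(I\) and satisfy
\[
 \varphi_{h-1}(u,I+v)\le\theta.
\]
These lines \(u\) are the \emph{witnesses}.  If no such \(\theta\) exists,
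put \(\varphi_h(v,I;j)=1\).  Finally, let
\[
 \varphi_h(v,I)=\frac1{4k}\min_J\sum_{j\in J}\varphi_h(v,I;j),
\]
where \(J\) ranges over the sets of \(4k-|I|\) colors.  Write
\(x^+=\max\{x,0\}\).

\begin{lemma}[Cost increments]\label{lem:increment}
If \(|I|+h<2k\), then every color \(i\) satisfies
\[
 \sum_{y\in V_i}\bigl(\varphi_h(v,I+y)-\varphi_h(v,I)\bigr)^+
 \le(5/\delta)^ht.
\]
\end{lemma}

\begin{proof}
We induct on \(h\), the case \(h=0\) being trivial.  We first prove the
same bound for \(\varphi_h(v,\cdot\,;j)\), where \(j\ne i\).  We may assume
that \(\theta=\varphi_h(v,I;j)<1\).  Let \(C\) be the set of witnesses, so
that \(|C|\ge D_{|I|}\ge t\).  Fewer than \(t\) lines \(y\in V_i\) dominate
\(C\), and each contributes at most one to the sum.

Let \(y\in V_i\) be any other line.  By \eqref{eq:heavy} and
\(sr\le\delta t/4\), at least \(3\delta|C|/4\) lines of \(C\) are disjoint
from \(y\).  Let \(g(y)\) be the average over \(u\in C\) of
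\[
 \bigl(\varphi_{h-1}(u,I+v+y)-\varphi_{h-1}(u,I+v)\bigr)^+.
\]
This quantity exceeds \(4g(y)/\delta\) for at most \(\delta|C|/4\) lines
\(u\).  At least \(\delta|C|/2\ge D_{|I|+1}\) lines remain, and they show
that \(\varphi_h(v,I+y;j)\le\theta+4g(y)/\delta\).  By induction, the sum
of the increments is at most
\[
 t+\frac4\delta(5/\delta)^{h-1}t\le(5/\delta)^ht.
\]

Now take a set \(J\) attaining \(\varphi_h(v,I)\), and remove one color,
choosing \(i\) if \(i\in J\).  The resulting set is admissible for
\(I+y\).  Summing the preceding bound over its colors and dividing by
\(4k\) proves the lemma.
\end{proof}

\begin{lemma}[Embedding at low cost]\label{lem:cost}
Every \(v\in V\) satisfies \(\varphi_k(v,\varnothing)>\theta_0\).
\end{lemma}

\begin{proof}
Suppose that \(\varphi_k(x_1,\varnothing)\le\theta_0\).  The line graph of
\(T\) is a tree.  Root it, list its vertices as \(e_1,\ldots,e_k\) with
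parents before children, and let \(h_a\) be \(k\) minus the depth of
\(e_a\).  We choose distinct lines \(x_1,\ldots,x_b\) that intersect
exactly when the corresponding edges do, and such that
\[
 \varphi_{h_a}(x_a,I_a)\le2^{b-1}\theta_0\qquad(1\le a\le b),
\]
where \(I_a\) consists of the other \(b-1\) chosen lines.

Suppose that \(b<k\), and let \(e_a\) be the parent of \(e_{b+1}\).  The
sum defining \(\varphi_{h_a}(x_a,I_a)\) has at least \(2k\) terms, so some
color \(j\) has \(\varphi_{h_a}(x_a,I_a;j)\le2^b\theta_0<1\).  There are at
least \(D_k\) witnesses \(y\), all in \(V_j\).  Each meets \(x_a\), avoids
the other chosen lines, and satisfies
\(\varphi_{h_a-1}(y,I_a+x_a)\le2^b\theta_0\).  By
Lemma~\ref{lem:increment} and \eqref{eq:D}, some witness raises each of
the \(b\) existing costs by at most \(\theta_0\).  Take it as \(x_{b+1}\).

The intersection graph of \(x_1,\ldots,x_k\) is a tree, so no three of
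these lines are concurrent.  They form a copy of \(T\), a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists} in the quantitative case]
Put \(\eta=\theta_0/k\).  Let \(\ell(v)\) be the largest \(h\le k\) such
that \(\varphi_g(v,\varnothing)\le g\eta\) for all \(g\le h\).  By
Lemma~\ref{lem:cost}, \(\ell(v)<k\).

Call an ordered pair \((v,u)\) with \(vu\in E(G')\) \emph{spoiled} if
\[
 \varphi_h(u,\{v\})>\varphi_h(u,\varnothing)+\eta
\]
for some \(h<k\).  For fixed \(u\), the line \(v\) has one of at most
\(1/\beta\) colors.  Lemma~\ref{lem:increment} and \eqref{eq:D} therefore
bound the number of spoiled pairs by \(kD|V|/\beta\).

Let \(\cL(v)\) consist of the colors \(j\) for which at least \(D\) lines
\(u\in N_{G'}(v)\cap V_j\) have \(\ell(u)\ge\ell(v)\) and \((v,u)\)
unspoiled.  With \(h=\ell(v)\), each such color satisfies
\(\varphi_{h+1}(v,\varnothing;j)\le(h+1)\eta\).  If there were \(4k\) of
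them, then \(\ell(v)\) would exceed \(h\).  Thus \(|\cL(v)|<4k\).  The
number of pairs violating the conclusion is at most
\((k+1)D|V|/\beta\le\beta r^2|V|\).
\end{proof}

\subsection{The general case}

Three concurrent edges require a choice among the \(O(r)\) lines through
one point.  Separation does not directly control sets this small, so it
is first transferred to most pairs of points.  In this subsection the
implicit constants depend only on \(k\), \(\eps\), and \(\beta\).

Let \(F(p,j)\) be the set of lines of \(V_j\) through the light point
\(p\).  For \(\eta>0\) and colors \(j\ne j'\), call a pair \((p,p')\) of
light points \emph{\((\eta,j,j')\)-irregular} if there are
\(F\subseteq F(p,j)\) and \(F'\subseteq F(p',j')\) with
\[
 |F|,|F'|\ge\eta r,\qquad d(F,F')\ge1-\delta/4.
\]

\begin{lemma}[Regular pairs of points]\label{lem:regular}
If \(1/r\ll\gamma\ll\eta\), then for any \(j\ne j'\) at most \(\eta r^4\)
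pairs of points are \((\eta,j,j')\)-irregular.
\end{lemma}

\begin{proof}
Let \(A\) be the adjacency matrix of \(G\), and choose \(\zeta\ll\eta\).
The weak regularity lemma of Frieze and Kannan \cite{FriezeKannan}
partitions \(V_j\) and \(V_{j'}\) into at most \(K=K(\zeta)\) parts each,
so that the matrix \(W\) of densities between parts satisfies
\[
 \Bigl|\sum_{y\in S,\,z\in S'}(A-W)(y,z)\Bigr|\le\zeta|V_j||V_{j'}|
 \qquad(S\subseteq V_j,\ S'\subseteq V_{j'}).
\]
If two parts have density at least \(1-\delta/2\), then at least half the
lines of one dominate the other.  By separation, one of the parts has
fewer than \(2\gamma r^2\) lines.  Replace \(W\) by zero on all pairs
involving such a small part, and put \(Z=A-W\).  Then \(W\le1-\delta/2\).
For \(\gamma\le\zeta/K\), the sum of \(Z\) over any \(S\times S'\) is still
\(O(\zeta r^4)\).

Let \(Z_{p,p'}\) be the restriction of \(Z\) to \(F(p,j)\times F(p',j')\),
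and put
\(\Phi(p,p')=\operatorname{tr}\bigl((Z_{p,p'}Z_{p,p'}^{\mathsf T})^2\bigr)\ge0\).
For an irregular pair, \(Z\) has average at least \(\delta/4\) on
\(F\times F'\).  The largest singular value of \(Z_{p,p'}\) is then at
least \(\delta\eta r/4\), so \(\Phi(p,p')\ge(\delta\eta r/4)^4\).

On the other hand, terms with a repeated line contribute \(O(r^7)\) to
the sum of all \(\Phi(p,p')\), and linearity gives
\[
 \sum_{p,p'}\Phi(p,p')=O(r^7)+
 \sum_{\substack{y,y'\in V_j\\ z,z'\in V_{j'}}}
 A(y,y')A(z,z')Z(y,z)Z(y,z')Z(y',z)Z(y',z').
\]
For fixed \(y',z'\), the inner sum has the form
\(\sum_{y,z}f(y)g(z)Z(y,z)\) with \(|f|,|g|\le1\), and is therefore
\(O(\zeta r^4)\).  The total is \(O(\zeta r^8+r^7)\), which proves the
lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists} in the general case]
Repeatedly delete a line \(v\) for which fewer than \(4k\) colors contain
at least \(\beta^2r^2\) remaining \(G'\)-neighbors of \(v\).  Let
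\(\cL(v)\) be the set of these colors, and let \(\ell(v)\) be the time of
deletion.  If every line is deleted, the conclusion holds.  Otherwise
replace each \(V_j\) by its surviving part.  We show that \(T\) embeds.

Put \(\kappa=\beta^2/(4k)\), and call \(p\) \emph{\(j\)-rich} if
\(|F(p,j)|\ge\kappa r\).  A line with \(\beta^2r^2\) neighbors of color
\(j\) contains at least \(\kappa r\) points that are \(j\)-rich.  Fix a
\(j\)-rich point \(p\), for some \(j\).  The lines of \(F(p,j)\) are
disjoint outside \(p\), and each contains \(\kappa r-1\) further points
that are rich for a color adjacent to \(j\) in \(R\).  Hence some color
\(j_0\) has at least \(\beta\kappa^2r^2/2\) rich points.  Only the
\(O(1)\) colors within distance \(k\) of \(j_0\) in \(R\) will be used.
Together they have \(O(r^2)\) rich points.

Root \(T\) at a vertex \(w_0\) of degree one, and list the vertices of
degree at least two as \(w_1,w_2,\ldots\) in order of distance from
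\(w_0\).  Step \(i\) of a random process chooses an image \(p_i\) of
\(w_i\), and then images of the edges through \(w_i\) that are not yet
embedded.

The point \(p_0\) is a uniformly random \(j_0\)-rich point.  For
\(i\ge1\), let \(v_i\) be the image of the embedded edge containing
\(w_i\).  Let \(j_i\) be the least color outside
\(\{j_0,\ldots,j_{i-1}\}\) in which \(v_i\) has at least \(\beta^2r^2\)
neighbors in \(G'\).  Choose \(p_i\) uniformly among the \(j_i\)-rich
points of \(v_i\) not chosen before.  The new lines are chosen one at a
time, uniformly among the unused lines of \(F(p_i,j_i)\) that are disjoint
from all lines of earlier steps other than \(v_i\).  The process stops if
fewer than \(\kappa'r\) lines are available, where
\(\kappa'=\kappa(\delta/4)^k/2\).  If it never stops, it produces a copy
of \(T\).

Suppose that it stops in step \(i\).  Starting with \(F(p_i,j_i)\), remove
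in turn the \(G\)-neighbors of each earlier line not containing \(p_i\).
If every removal left a proportion at least \(\delta/4\), then
\(2\kappa'r\) lines would remain.  At most \(k(s+1)\) of these are already
used or meet an earlier line in a heavy point, so the process would not
stop.  Hence some line \(x\not\ni p_i\), chosen in a step \(i'<i\),
satisfies
\begin{equation}\label{eq:stop}
 d(\{x\},F')>1-\delta/4,\qquad F'\subseteq F(p_i,j_i),\qquad
 |F'|\ge\kappa'r,
\end{equation}
where \(F'\) is determined by \(p_i\), \(j_i\), and the choices preceding
\(x\).

Fix \(i\), \(i'\), the position of \(x\) in the process, and the distinct
colors \(j_i,j_{i'}\); there are \(O(1)\) possibilities.  Let
\(0<\eta\le\kappa'\).  A \emph{history} is the sequence of points and lines
chosen up to and including \(p_i\).  If its length is \(z\), each history
has probability \(O(r^{-z-1})\).  The incidences prescribed by \(T\) form
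a tree on its \(z\) entries, and an entry has \(O(r)\) possibilities once
a neighboring entry is known.  We count the histories satisfying
\eqref{eq:stop}.

First suppose that \((p_{i'},p_i)\) is \((\eta,j_{i'},j_i)\)-irregular.
Lemma~\ref{lem:regular} allows at most \(\eta r^4\) such pairs.  Choose the
other entries outward from \(p_{i'}\).  The line \(v_i\) is determined by
\(p_i\) and the point before it on the way from \(p_{i'}\), and each of the
other \(z-3\) entries has \(O(r)\) possibilities.  This gives
\(O(\eta r^{z+1})\) histories.

Now suppose that the pair is not irregular.  Choose the entries preceding
\(x\), then \(p_i\), then \(x\), and then the rest.  The first entry has
\(O(r^2)\) possibilities, and \eqref{eq:stop} leaves fewer than \(\eta r\)
for \(x\).  If \(v_i\) precedes \(x\), then \(p_i\) has at most \(r\)
possibilities.  Otherwise \(v_i\) follows \(x\); then \(p_i\) has
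\(O(r^2)\) possibilities, but \(v_i\) is determined by \(p_i\) and the
point through which \(v_i\) is chosen.  In both cases there are again
\(O(\eta r^{z+1})\) histories.

The process therefore stops with probability \(O(\eta)\).  Choose \(\eta\)
so that this is less than one, and then \(\gamma\ll\eta\).  A copy of
\(T\) results, a contradiction.
\end{proof}

\section{Clusters and the Fisher inequality}\label{sec:fisher}

Choose parameters
\begin{equation}\label{eq:hierarchy}
 \frac1r\ll\gamma_6\ll\gamma_5\ll\gamma_4\ll\gamma_3\ll\alpha
 \ll\gamma_2\ll\gamma_1\ll\sigma,
\end{equation}
and put \(t_0=\gamma_2r^2\).  The following procedure starts with all
lines of \(H\) available.  At step \(j\), suppose that some set \(C_j\) of
at least \(t_0\) lines, available or not, is dominated by at least \(t_0\)
available lines.  Let the \emph{core} \(X_j\) consist of exactly \(t_0\) of
these dominating lines.  Let the \emph{cluster} \(B_j\supseteq X_j\)
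consist of all available lines adjacent to at least \((1-\rho)|C_j|\)
lines of \(C_j\), and make these lines unavailable.  Let \(U\) be the set
of lines still available when no further step is possible.

Define
\[
 P_j=\{p\text{ light}:d_{X_j}(p)\ge\rho\gamma_2r\},\qquad
 J(p)=\{j:p\in P_j\}.
\]
Counting incidences gives \(|P_j|\le r^2/\rho\) and
\(|J(p)|\le\gamma_2^{-2}\).  Hence, for every \(j\),
\begin{equation}\label{eq:overlap}
 \sum_i|P_i\cap P_j|\le\gamma_2^{-3}r^2.
\end{equation}

\begin{lemma}[Geometry of the cores]\label{lem:cores}
The cores are \(\gamma_6r^2\)-separated, and every \(j\) satisfies
\[
 \sum_{p\in P_j}b_{B_j}(p)^2\ge1-7\rho.
\]
\end{lemma}

\begin{proof}
If \(Y\subseteq X_i\) and \(|Y|\ge\gamma_6r^2\), then \eqref{eq:gram} gives
\[
 \|b_Y-b_{C_i}\|^2\le2(1+\delta)-2(1-\delta)=(\rho/3)^2.
\]
Let \(j>i\) and \(Y'\subseteq X_j\), with \(|Y'|\ge\gamma_6r^2\).  No line
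of \(Y'\) was placed in \(B_i\), so
\(\ip{b_{C_i}}{b_{Y'}}\le1-\rho+\delta\).  Therefore
\[
 d(Y,Y')\le\ip{b_Y}{b_{Y'}}\le1-\rho+\delta+\frac\rho3(1+\delta)<1-\delta.
\]
This proves separation in both directions.

Similarly, \(\ip{b_{B_j}}{b_{C_j}}\ge1-\rho\) implies
\(\ip{b_{B_j}}{b_{X_j}}\ge1-2\rho\).  Outside \(P_j\) the entries of
\(b_{X_j}\) are less than \(\rho/r\), while the entries of \(b_{B_j}\) sum
to at most \(r\).  The points of \(P_j\) thus contribute at least
\(1-3\rho\) to the inner product.  By Cauchy--Schwarz, the sum in the
statement is at least \((1-3\rho)^2/(1+\delta)\ge1-7\rho\).
\end{proof}

\begin{lemma}[Small remainder]\label{lem:remainder}
The set \(U\) has at most \(\rho m\) lines.
\end{lemma}

\begin{proof}
Suppose that \(|U|>\rho m\ge\rho n\).  Every line has at least \(r/2\)
light points, so
\[
 2e(G[U])\ge\frac{(r|U|/2)^2}{n}-r|U|\ge2\sigma r^2|U|.
\]
Lemma~\ref{lem:overlap} gives a line \(y\) and \(\gamma_1r^2\) lines of
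\(U\), each with at least \(\gamma_1r^2\) neighbors in \(N(y)\cap U\).  Let
\(V\) consist of these lines together with \(N(y)\cap U\).  Then
\[
 |V|\le3kr^2,\qquad e(G[V])\ge\gamma_1^2r^4/2.
\]

Put \(\beta=\gamma_1^3\), and divide \(V\) into \(1/\beta\) classes of
nearly equal size.  They are \(t_0\)-separated because the procedure has
stopped.  Apply Lemma~\ref{lem:lists} with \(R\) complete.  Counting each
edge from an end of minimum level gives
\[
 e(G[V])\le|V|\bigl((4k+1)(\beta|V|+1)+\beta r^2\bigr)
 \le100k^3\gamma_1^3r^4,
\]
a contradiction.
\end{proof}

Let \(R\) be the graph on the core indices that joins \(i\ne j\) when
\(|P_i\cap P_j|\ge\gamma_5r^2\).  By \eqref{eq:overlap}, its maximum degree
is at most \(\gamma_5^{-2}\).  Let \(G_0\) consist of the edges of \(G\)
that join a line of \(X_i\) to a line of \(X_j\) at a point of
\(P_i\cap P_j\), where \(i\ne j\) and \(ij\notin E(R)\).

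\begin{lemma}[Small intersections]\label{lem:small}
The graph \(G_0\) has fewer than \(\alpha r^2m\) edges.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:overlap} gives a set \(Z=N(y)\), of size at most
\(2kr^2\), in which more than \(\gamma_3r^2\) lines \(v\) each have at least
\(\gamma_3r^2\) neighbors in \(G_0\).  Call a core \emph{large} if it
contains at least \(\gamma_4r^2\) lines of \(Z\), and \emph{small}
otherwise.  There are at most \(2k/\gamma_4\) large cores.

Suppose first that at least half of these neighbors of \(v\) lie in small
cores.  Group them by their core and their intersection with \(v\).  There
are at most \(\gamma_2^{-2}r\) groups, so convexity gives at least
\(\gamma_3^3r^3\) ordered pairs of distinct lines in a common group.
Altogether \(Z\) contains at most \(2k\gamma_4r^4\) ordered pairs in a
common small core, and each pair serves at most \(2kr\) lines \(v\).  The
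number of such \(v\) is at most
\[
 4k^2\gamma_4\gamma_3^{-3}r^2<\gamma_3r^2/2.
\]

In the remaining case \(v\) has at least \(\gamma_3\gamma_4r^2/(4k)\)
neighbors in one large core \(X_j\).  If \(v\in X_i\), then \(v\) contains
at least \(\gamma_4^2r+1\) points of \(P_i\cap P_j\), and
\(|P_i\cap P_j|<\gamma_5r^2\).  By \eqref{eq:overlap}, all intersections of
this kind together contain at most
\((2k/\gamma_4)\gamma_5\gamma_2^{-3}r^4\) ordered pairs of points.  Each
pair of distinct points lies on at most one line.  The number of such
\(v\) is therefore at most
\[
 2k\gamma_5\gamma_2^{-3}\gamma_4^{-5}r^2<\gamma_3r^2/2.
\]
The two estimates contradict the choice of \(y\).
\end{proof}

For each light point \(p\), define \(u_p\in\R^{J(p)}\) by
\[
 u_p(j)=\frac{d_{B_j}(p)}{\sqrt{|B_j|}}.
\]
In a projective plane with a single cluster, \(\|u_p\|\) is close to one.
The next lemma shows that it is rarely much larger in \(H\).

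\begin{lemma}[Local Fisher inequality]\label{lem:local}
At most \(3\sqrt\alpha\,m\) light points satisfy \(\|u_p\|\ge1+2\rho\).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lists} to the cores and \(R\), with
\(\beta=\gamma_5^2\) and \(\gamma=\gamma_6\).  Call an edge of \(G\)
\emph{exceptional} if it belongs to \(G_0\) or if one of its orientations
violates the conclusion of that lemma.  There are at most
\(2\alpha r^2m\) exceptional edges.  Discard the at most \(2\sqrt\alpha\,m\)
points that are the intersection point of at least \(\sqrt\alpha\,r^2\)
exceptional edges.  Let \(S\) be the set of remaining light points with
\(\|u_p\|\ge1+2\rho\).  It suffices to prove \(|S|\le\sqrt\alpha\,m\).

Say that a line \(x\in X_j\) \emph{covers} a point \(p\in x\) if
\(J(p)\subseteq\cL(x)\cup\{j\}\).  Fix \(p\in S\).  Independently for each
\(j\in J(p)\), choose a uniformly random line \(x_j\in X_j\) through \(p\).
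The expected number of exceptional edges among these lines is at most
\(\sqrt\alpha/(\rho\gamma_2)^2\le1/2\).  When there is none, a chosen line
of minimum level covers \(p\).  Hence some \(x_j\) covers \(p\) with
probability at least \(1/(2|J(p)|)\), and so
\begin{equation}\label{eq:cover}
 \text{every point of \(S\) is covered by at least \(\gamma_2^4r\) lines.}
\end{equation}

For every nonempty set \(J\) of indices, fix a \(\rho\)-net of the unit
sphere of \(\R^J\) with at most \((3/\rho)^{|J|}\) elements.  The
\emph{type} of \(p\in S\) consists of \(J(p)\) and one chosen net element
\(w\) within distance \(\rho\) of \(u_p/\|u_p\|\).  Then
\(\ip{u_p}{w}\ge(1-\rho^2/2)(1+2\rho)\ge1+\rho\).

Let \(S'\) be the set of points of one type \((J,w)\).  The clusters are
disjoint, so Cauchy--Schwarz and linearity give
\begin{align*}
 (1+\rho)^2|S'|^2
 \le\Bigl\|\sum_{p\in S'}u_p\Bigr\|^2
 &=\sum_{j\in J}\frac1{|B_j|}\Bigl(\sum_{x\in B_j}|x\cap S'|\Bigr)^2\\
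 &\le\sum_{x\in E(H)}|x\cap S'|^2
 \le|S'|^2+2kr|S'|.
\end{align*}
Thus \(|S'|\le kr/\rho\).  The lines through a point \(p\in S'\) are
disjoint elsewhere, so at most \(kr/(\rho(\sqrt r-1))\le\gamma_2^4r/2\) of
them contain more than \(\sqrt r\) points of \(S'\).

By \eqref{eq:cover}, each \(p\in S\) is therefore covered by at least
\(\gamma_2^4r/2\) lines that contain at most \(\sqrt r\) points of the type
of \(p\).  A single line covers points of at most
\((1+3/\rho)^{4k+1}\le\sigma^{-3}\) types.  Double counting gives
\[
 |S|\cdot\gamma_2^4r/2\le m\sigma^{-3}\sqrt r,
\]
and the required bound follows from \eqref{eq:hierarchy}.
\end{proof}

\begin{theorem}[Fisher inequality for hypertrees]\label{thm:main}
For every \(k\) and \(\eps>0\) there is \(r_0\) such that, for all
\(r\ge r_0\), every \(r\)-uniform hypertree \(T\) with \(k\) edges
satisfies
\[
 \boxed{\pi_r(T)\le1+\eps.}
\]
Moreover, there is an absolute constant \(c_1>0\) such that, if \(T\) has
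maximum degree at most two and \(k\le c_1\log r\), then
\[
 \boxed{\pi_r(T)\le1+r^{-c_1/k}.}
\]
\end{theorem}

\begin{proof}
We may assume \(k\ge2\) and \(\eps\le1/2\).  Suppose that
\(\pi_r(T)>1+\eps\) and that \eqref{eq:hierarchy} holds, so that \(H\)
exists as in Section~\ref{sec:light}.  Lemmas~\ref{lem:cores}
and~\ref{lem:remainder} give
\[
 \sum_p\|u_p\|^2=\sum_j|B_j|\sum_{p\in P_j}b_{B_j}(p)^2
 \ge(1-7\rho)(m-|U|)\ge(1-8\rho)m.
\]
Every light point has \(\|u_p\|^2\le(2kr)^2/t_0=4k^2/\gamma_2\).  Hence
Lemma~\ref{lem:local} gives
\[
 \sum_p\|u_p\|^2\le(1+2\rho)^2n+\frac{12k^2\sqrt\alpha}{\gamma_2}\,m
 \le(1+5\rho)n+\rho m.
\]
It follows that \(m\le(1+15\rho)n\), contrary to \eqref{eq:excess}.

In the general case, \eqref{eq:hierarchy} can be satisfied whenever \(r\)
is large in terms of \(k\) and \(\eps\).  In the quantitative case, each
parameter can be taken to be an absolute power of \(\sigma\ge\eps^{21k}\).
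The hierarchy then holds whenever \(r\ge\eps^{-k/c_1}\), for a sufficiently
small absolute constant \(c_1>0\).  Taking \(\eps=r^{-c_1/k}\le1/e\) proves
the second statement.
\end{proof}

\section{Random subsystems of prime planes}\label{sec:lower}

Lewko \cite{Lewko} proved that \(M\) points and \(N\) lines in the affine
plane over any field of characteristic \(q>0\) have
\begin{equation}\label{eq:lewko}
 O\bigl((MN)^{2/3}+M+N+MN/q\bigr)
\end{equation}
incidences, with an absolute implied constant.  The next lemma is the
usual consequence of such a bound, by the argument of Beck \cite{Beck}.

\begin{lemma}[Many intersection points]\label{lem:beck}
There is an absolute constant \(b\in(0,1)\) with the following property.
Let \(q\) be prime and \(1/b\le k\le q\).  Any \(k\) lines of the
projective plane \(PG(2,q)\), at most \(2k/3\) of which are concurrent,
have at least \(2bk^2\) distinct intersection points.
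\end{lemma}

\begin{proof}
Dualize, and move the resulting \(k\) points into the affine plane over an
extension field.  Since \(k\le q\), the bound \eqref{eq:lewko} shows that
\(O(k^2/j^3+k/j)\) lines contain at least \(j\) of the points, provided
that \(j\) exceeds an absolute constant.  Summing dyadically, choose an
absolute constant \(j_0\) such that the lines with between \(j_0\) and
\(k/j_0\) points cover at most \(k^2/4\) pairs.

If no line has more than \(k/j_0\) points, the other pairs determine
\(\Omega(k^2)\) lines.  Otherwise some line has \(a\) points, where
\(k/j_0<a\le2k/3\).  Choose \(a'=\lfloor a/2\rfloor\) of the points off
this line.  Joining them to the \(a\) points gives at least
\(aa'-\binom{a'}2=\Omega(k^2)\) distinct lines.
\end{proof}

\begin{theorem}[Path-free subsystems]\label{thm:lower}
There are absolute constants \(c_2\) and \(k_0\) such that, for all
sufficiently large \(r\) and all \(k_0\le k\le r\),
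\[
 \boxed{\pi_r(P_k^r)\ge
 \max\Bigl\{1+\tfrac15r^{-c_2/k},\ \frac{k}{c_2\log r}\Bigr\}.}
\]
\end{theorem}

\begin{proof}
Take \(k_0\ge32/b\) and put \(\eta=r^{-1/3}\).  Let \(q\) be a prime with
\((1+\eta)r\le q\le r^3\).  Keep each point of \(PG(2,q)\) independently
with probability
\[
 \theta=\frac{(1+\eta)r}{q+1}.
\]
By the Chernoff bound, with probability \(1-o(1)\) every line has between
\(r\) and \((1+2\eta)r\) kept points.  On this event, let each line
independently retain a uniformly random \(r\)-subset of its kept points.
These subsets form a linear \(r\)-uniform hypergraph \(H\) on the kept
points.  Counting incidences of kept points in the plane gives
\[
 \frac{|E(H)|}{|V(H)|}\ge\frac{q+1}{(1+2\eta)r}.
\]

Fix a sequence of \(k\) lines that could become a path in this order.  No
three edges of a path share a vertex, so at most one consecutive pair of
these lines passes through any point of the plane.  At most
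\(k/2+1\le2k/3\) of them are therefore concurrent.  By
Lemma~\ref{lem:beck}, at least \(2bk^2-k\ge bk^2\) points lie on a
nonconsecutive pair.  Designate one such pair at each of these points.

For the lines to become a path, each of these points must either not be
kept, or be kept and then dropped by one of its two designated lines.
Given the kept points, a line drops \(j\) specified points with
probability at most \((2\eta)^j\).  Summing over the three alternatives at
each point bounds the probability of a path by \(\psi^{bk^2}\), where
\[
 \psi=1-\theta+4\eta\theta.
\]
There are at most \(r^{7k}\) sequences of lines.  Thus \(H\) is
\(P_k^r\)-free with positive probability whenever \(\psi^{bk}\le r^{-8}\).

First put \(x=r^{-8/(bk)}\ge r^{-1/4}\).  For large \(y\), the interval
\([y-y^{0.525},y]\) contains a prime \cite{BHP}, so we may choose
\((1+x/4)r\le q\le(1+x/2)r\).  Then \(\psi\le x/2+1/r+4\eta\le x\), and
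\(|E(H)|/|V(H)|\ge1+x/5\).

Next put \(K=bk/(100\log r)\).  If \(K\ge2\), choose \(Kr\le q\le2Kr\).
Then \(\psi\le1-1/(4K)\), so \(\psi^{bk}\le r^{-25}\), and
\(|E(H)|/|V(H)|\ge K/2\).  If \(K<2\), the same lower bound follows from
the first construction.  The theorem holds with \(c_2=200/b\).
\end{proof}

\section{Consequences of the inequality}\label{sec:consequences}

A hypertree that is not a star has two disjoint edges, and so does not
occur in a projective plane.  Theorem~\ref{thm:main} therefore determines
its asymptotic density along the orders of known planes.

\begin{corollary}[Asymptotic density]\label{cor:density}
Let \(T_r\) be \(r\)-uniform hypertrees with a bounded number of edges,
none of which is a star.  Then \(\pi_r(T_r)\to1\) as \(r\to\infty\) with
\(r-1\) a prime power.
\end{corollary}

The crown has four edges and maximum degree two.  For large \(r\) its
density is thus at most \(1+r^{-c_1/4}\), which agrees asymptotically with
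the value \(r/(r-1)\) conjectured in \cite{AdakVerma}.

\begin{corollary}[Paths]\label{cor:paths}
Uniformly for \(k_0\le k\le c_1\log r\),
\[
 \pi_r(P_k^r)=1+r^{-\Theta(1/k)}.
\]
For \(k=k(r)\) and \(r\to\infty\), the bound \(\pi_r(P_k^r)\le1+o(1)\)
holds if and only if \(k=o(\log r)\).
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:lower}, using
\(r^{-2/k}\le1/5\) for \(k\le\log r\) and the monotonicity of
\(\pi_r(P_k^r)\) in \(k\).
\end{proof}

\begin{corollary}[Excluded induced forests]\label{cor:forest}
Let \(F\) be a forest on \(k\) vertices, where \(k+1\le c_1\log r\).  If
the line graph of a linear \(r\)-uniform hypergraph \(H\) has no induced
copy of \(F\), then
\[
 |E(H)|\le\bigl(1+r^{-c_1/(k+1)}\bigr)|V(H)|.
\]
\end{corollary}

\begin{proof}
Join a new vertex to one vertex in each component of \(F\).  The resulting
tree is the line graph of an \(r\)-uniform hypertree of maximum degree
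two, which \(H\) does not contain.  Apply Theorem~\ref{thm:main}.
\end{proof}

Taking \(F\) edgeless shows that, for fixed \(\eps>0\), a linear
\(r\)-uniform hypergraph with \(n\) vertices and \((1+\eps)n\) edges has a
matching of size \(\Omega_\eps(\log r)\).  Seymour's bound
\(|E(H)|/|V(H)|\) for the matching number \cite{Seymour} guarantees only
two disjoint edges when \(\eps\le1\).

\section{Concluding remarks}\label{sec:conclusion}

Beyond the logarithmic threshold, a gap remains.  Repeatedly discard a
point on at most \(k(r-1)\) remaining lines, or a line with at most one
remaining point.  A nonempty remainder contains \(P_k^r\) by greedy
extension.  Hence a \(P_k^r\)-free system satisfies
\(rm\le k(r-1)n+m\), and so \(\pi_r(P_k^r)\le k\).  For
\(\log r\le k\le r\) this is within a factor \(O(\log r)\) of
Theorem~\ref{thm:lower}, and it seems likely that the lower bound has the
correct order.

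For hypertrees with a vertex of degree at least three, the use of
regularity gives only a slow rate of convergence.  It is open whether the
error \(r^{-\Omega(1/k)}\) holds for them as well.  The argument also
bounds the number of edges by the number of vertices, whereas the cograph
theorem of \cite{RamaniPath,RamaniDefect} bounds it by the incidence rank.
Whether Corollary~\ref{cor:forest} has a rank version is a further
question.

\end{document}
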